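\documentclass[onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\begin{document}

\title{Shadows of rotating quantum corrected black holes are uniformly close to
Kerr shadows: limits on EHT tests with M87* and Sgr A*}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rotating quantum corrected black holes (RQCBHs) differ from Kerr black holes by
one parameter $\alpha$. Numerical work has shown that their shadow sizes agree
with the Event Horizon Telescope (EHT) measurements, whose errors are about
$10\%$. We prove a much stronger degeneracy, which holds for the whole shadow
contour and the whole black hole parameter space, extremal holes included. For
every spin $a$, every $\alpha$ and every inclination $\theta_o$, we construct a
Kerr black hole whose shadow, after a translation, is within Hausdorff distance
$M/40$ of the RQCBH shadow. Its mass differs from $M$ by less than $9\%$. For
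$\theta_o\le30^\circ$ the distance is at most $M\sin^3\theta_o/36$, and the
exponent $3$ is optimal. The mismatch is therefore below $0.003\,\mu$as, or
$0.015\%$ of the shadow radius, for M87* at $17^\circ$. It is below
$0.13\,\mu$as for Sgr A* at any inclination. The proof uses no expansion in $a$
or $\alpha$.
\end{abstract}
\maketitle

\section{Introduction}\label{Sec1}

General relativity predicts that an isolated, neutral black hole in equilibrium
has the Kerr geometry. The EHT images of M87* \cite{EHT1} and Sgr A*
\cite{EHT2} allow this prediction to be tested with the shadow, the set of
directions on the sky whose light rays trace back to the horizon
\cite{Bardeen}. Present data fix the size of the shadow to about $10\%$, and
interferometry from space aims at the shape of the surrounding photon ring
\cite{GLM}. A rival geometry can be detected through its shadow only if that
shadow differs measurably from \emph{every} Kerr shadow that the other data
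allow.

One such rival comes from loop quantum gravity. Lewandowski, Ma, Yang and Zhang
\cite{LMYZ} derived a static exterior metric with a quantum correction $\alpha$.
Ali, Islam and Ghosh \cite{AIG} studied its rotating counterpart, the RQCBH.
They computed shadow sizes numerically at several inclinations and quoted the
ranges $\alpha\le0.8985M^2$ for M87* and $\alpha\le1.443M^2$ for Sgr A*. They
concluded that the EHT cannot separate RQCBHs from Kerr black holes over much of
the allowed region. Strong lensing \cite{Vachher} and plasma effects \cite{Raza}
have also been studied for this metric. For other metrics, approximate
degeneracies with Kerr have been seen in numerical comparisons
\cite{KKG,GP,Staelens,BenAchour}, and deviations from Kerr have been computed
perturbatively \cite{KG,Yan}. We know of no proved bound that covers all spins,
deformations and inclinations of the RQCBH. It has thus remained possible that a
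sharper image would reveal $\alpha$ through the shape of the shadow.

Here we bound this effect. Let $d_K$ be the infimum of the Hausdorff distance
between the RQCBH shadow and a Kerr shadow. The infimum is taken over the Kerr
mass $M'$, the spin $0\le a'\le M'$, the inclination, and translations
perpendicular to the projected spin axis. Our main result is that every RQCBH
with $\alpha\ge0$ and a horizon satisfies
\begin{align}
d_K&\le \frac{M}{40} &&\text{for all }\theta_o,\label{main1}\\
d_K&\le \min\Big\{\frac{M}{36},\ \frac{2\alpha a^3}{3M^4}\Big\}\sin^3\theta_o
 &&\text{if } a\sin\theta_o\le M/2.\label{main2}
\end{align}
Both bounds are met by a Kerr black hole with $0.92<M'/M<1.09$. We also show
that $\liminf_{\theta_o\to0}d_K/\sin^3\theta_o>0$ on an open set of parameters
$(a,\alpha)$, so the power of $\sin\theta_o$ cannot be raised.

Section~\ref{Sec2} introduces the metric and a radial function that is exactly
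cubic for Kerr. Section~\ref{Sec3} expresses the shadow through this function.
Section~\ref{Sec4} constructs the matching Kerr black hole and proves the main
result. We apply it to M87* and Sgr A* in Sec.~\ref{Sec5} and conclude in
Sec.~\ref{Sec6}. Decimals in inequalities are rounded in the safe direction.

\section{Rotating Quantum Corrected Black Holes}\label{Sec2}

The RQCBH metric \cite{AIG} is
\begin{gather}
ds^2=-\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\phi)^2
+\frac{\sin^2\theta}{\Sigma}\big[(r^2+a^2)d\phi-a\,dt\big]^2
+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2,\\
\Delta=r^2-2Mr+a^2+\frac{\alpha M^2}{r^2},\qquad \Sigma=r^2+a^2\cos^2\theta.
\nonumber
\end{gather}
As in Ref.~\cite{AIG}, we treat $\alpha\ge0$ as a free parameter. We set $M=1$,
take $a\ge0$ and $0\le\theta_o\le\pi/2$, and write
\[
b=a\sin\theta_o,\qquad c=a\cos\theta_o .
\]

\paragraph{Horizons:}
Define $u\ge0$ by $\alpha=u(1+u)^3$. The convex function $\Delta$ has its
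minimum at $r_0=1+u$, where it equals $a^2-(1-u-2u^2)$. An event horizon
$r_+\ge r_0$ therefore exists exactly when
\begin{equation}\label{range}
0\le u\le\tfrac12,\qquad a^2\le a_E^2:=1-u-2u^2 .
\end{equation}
We assume this throughout. In particular, $\alpha\le27/16$.

\paragraph{A nearly cubic radial function:}
Put
\begin{equation}\label{Phi}
s=\frac{\alpha}{r^3},\qquad Z=1+z=\frac{r}{1+s},\qquad
\psi=Z^3(s+2s^2),\qquad \Phi(z)=Z^3-c^2Z-\psi .
\end{equation}
As $r$ increases from $r_0$ to infinity, $z$ increases from $0$ to infinity and
$s$ decreases from $u$ to $0$. For Kerr, $Z=r$ and $\psi=0$. The relation
$\alpha=s(1+s)^3Z^3$ gives $Z\,ds/dz=-3s(1+s)/(1+4s)$. Differentiating in $z$,
we obtain
\begin{gather}
\psi'=3Z^2s^2,\qquad \psi''=-\frac{6Zs^2(2-s)}{1+4s},\qquad
\frac{\Phi'''}{6}=\sigma(s):=\frac{(1+8s)(1+s)^4}{(1+4s)^3},\label{der}\\
\frac{\Phi''''}{24}=\frac{(5-16s)\,j(s)}{Z},\qquad
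j(s):=\frac{3s^2(1+s)^4}{(1+4s)^5}.\label{der4}
\end{gather}

The function $\sigma$ falls from $\sigma(0)=1$ to
$\sigma_*:=\sigma(5/16)=16807/18432>0.9118$, and then rises to
$\sigma(1/2)=15/16$. It also obeys $\sigma\ge1-5s/12$. Indeed, this inequality
is equivalent to $5-60s+96s^2+716s^3+96s^4\ge0$, and the tangent to this convex
polynomial at $s=0.13$ is positive for $s\ge0$. Hence
\begin{equation}\label{third}
\sigma_u:=\max\{\sigma_*,\,1-5u/12\}\le\Phi'''/6\le1 .
\end{equation}

Next, $j'/j=2(1-s)(1-2s)/[s(1+s)(1+4s)]\ge0$. On $(0,5/16]$ the derivative of
$(5-16s)j$ has the sign of $(1-s)(1-2s)(5-16s)-8s(1+s)(1+4s)$. This expression
decreases, and it vanishes between $0.13$ and $0.135$. Therefore
\begin{equation}\label{fourth}
(5-16s)\,j(s)\le2.92\,j(0.135)<1/32 .
\end{equation}

Write $\Phi=p_0+p_1z+p_2z^2+O(z^3)$. Equations (\ref{range})--(\ref{der}) give
\begin{gather}
p_0=a_E^2-c^2\ge b^2,\qquad p_1=p_0+2+u-u^2,\qquad
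p_2=3+\frac{3u^2(2-u)}{1+4u}\le3+\frac{3u}4,\label{taylor}\\
p_1-p_0-\tfrac23p_2=\frac{u\,a_E^2}{1+4u}\ge0.\label{B0}
\end{gather}
Finally, $\psi/Z$ is nonincreasing and equals $1-a_E^2$ at $z=0$, so
\begin{equation}\label{sandwich}
Z^3-(1-p_0)Z\le\Phi\le Z^3-c^2Z .
\end{equation}

\section{Null Geodesics and Black Hole Shadows}\label{Sec3}

The Hamilton--Jacobi equation separates \cite{Carter,AIG}. A photon with impact
parameters $\xi,\eta$ has the radial potential
$\mathcal R=(r^2+a^2-a\xi)^2-\Delta[\eta+(\xi-a)^2]$. A distant observer sees it
at celestial coordinates $(X,Y)$ with $\xi=-X\sin\theta_o$ and
$\eta=Y^2+(X^2-a^2)\cos^2\theta_o$ \cite{Bardeen}. Thus
\[
\mathcal R=(r^2+a^2+bX)^2-\rho^2\Delta,\qquad \rho^2=(X+b)^2+Y^2 .
\]
The shadow $S$, with its boundary, is the set where $\mathcal R\ge0$ for all
$r\ge r_+$.

We write $g[x_0,\dots,x_n]$ for a divided difference. By the Hermite--Genocchi
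formula \cite{deBoor}, it equals $\langle g^{(n)}\rangle/n!$. The average is
taken with a probability measure that depends only on the nodes and is supported
between them. For positive nodes, the choice $g=1/x$ gives
\begin{equation}\label{HG}
\langle x^{-n-1}\rangle=(x_0x_1\cdots x_n)^{-1}.
\end{equation}

\paragraph{The shadow as an intersection of discs:}
At fixed $r$ the curve $\mathcal R=0$ is a conic, a fact used by Wong and
Mummery \cite{WM}. We replace the conics by circles. As a function of
$\nu=r^2$, $\Delta$ is convex, and its tangent at the point labelled by $z>0$ is
\[
L_z(\nu)=\frac zZ\,\nu+a^2-r(1-2s).
\]
The supremum of these lines is $\Delta$ for $\nu\ge r_0^2$, and it is
$\Delta(r_0)\le0$ for all smaller real $\nu$. Since $\Delta\le0$ on $[r_0,r_+]$,
a point lies in $S$ exactly when $(\nu+a^2+bX)^2\ge\rho^2L_z(\nu)$ for all real
$\nu$ and all $z>0$. Minimizing over $\nu$ turns this into
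\[
\rho^2z^2/(4Z^2)\le(a^2+bX)z/Z-L_z(0).
\]
The equivalence holds also at $\rho=0$, because $L_z(0)<0$. Completing the
square gives
\begin{equation}\label{discs}
S=\bigcap_{z>0}\Big\{\Big(X-b-\frac{2b}{z}\Big)^2+Y^2\le\frac{4\Phi(z)}{z^2}\Big\}.
\end{equation}
In particular, $S$ is convex. From now on we shift $X$ by $b$.

\paragraph{Support function:}
Let $f(\varphi)=\max_S(X\cos\varphi+Y\sin\varphi)$. This is the projected
position function of Gralla and Lupsasca \cite{GL}. The Hausdorff distance
between two convex shadows is the maximum of $|f_1-f_2|$ \cite{Schneider}.

Call $\tau$ \emph{admissible} if $|\tau|<b$ or $\tau=0$. We claim that, whenever
$b\cos\varphi$ is admissible,
\begin{equation}\label{support}
f(\varphi)=2\lambda(b\cos\varphi),\qquad
\lambda(\tau):=\min_{z>0}\frac{\sqrt{\Phi(z)}+\tau}{z}.
\end{equation}
These angles are dense, so they determine $f$. The quotient is positive and
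tends to infinity at both ends, so it attains its minimum at some $z_\tau>0$.

We use the following observation. Suppose that $g$ is $\Phi$ minus a quadratic
polynomial, that $g(0)\ge0$, and that $g$ has a double zero at $z_\tau$. Then
Hermite interpolation and Eq.~(\ref{third}) give, for $z\ge0$,
\begin{equation}\label{hermite}
g(z)=(z-z_\tau)^2\Big(\frac{g(0)}{z_\tau^2}+z\,\Phi[0,z_\tau,z_\tau,z]\Big)
\ge\sigma_u\,z(z-z_\tau)^2 .
\end{equation}
Equation (\ref{discs}) implies $f\le2\lambda$. Conversely, let $(X,Y)$ be the
point with outward normal $(\cos\varphi,\sin\varphi)$ on the circle labelled by
$z_\tau$, where $\tau=b\cos\varphi$. The function
$g=\Phi-(zX/2-b)^2-z^2Y^2/4$ has a double zero at $z_\tau$, and
$g(0)=p_0-b^2\ge0$. By Eq.~(\ref{hermite}) the point lies in every disc, which
proves Eq.~(\ref{support}).

The observation also applies to $g=\Phi-(\lambda(\tau)z-\tau)^2$, and gives
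\begin{equation}\label{margin}
\Phi(z)\ge(\lambda(\tau)z-\tau)^2+\sigma_u\,z(z-z_\tau)^2 .
\end{equation}
The same argument works at any critical point of the quotient in
Eq.~(\ref{support}). Hence $z_\tau$ is its only critical point, and it is
nondegenerate. The function $\lambda$ is concave with $\lambda'=1/z_\tau$, so
$z_\tau$ increases with $\tau$.

We need two bounds on $\lambda$. Combine Eq.~(\ref{sandwich}) with
$\Phi(2)\le27$ and the identities
\[
Z^3-Z=(1+\sqrt2)^2z^2+z(z-\sqrt2)^2,\qquad
Z^3-\tfrac34Z=(2z+\tfrac12)^2+z(z-\tfrac12)^2 .
\]
This gives
\begin{equation}\label{lam}
1+\sqrt2\le\lambda(0)\le\tfrac12\sqrt{27},\qquad
\lambda(-\tfrac12)\ge2\quad\text{if }b>\tfrac12 .
\end{equation}

\paragraph{The visible photon orbits:}
Let $z_-$ and $z_+$ be the infimum and supremum of $z_\tau$ over admissible
$\tau$, and let $z_0$ be its value at $\tau=0$. We prove that
\begin{equation}\label{visible}
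z_+\le3,\qquad z_0\le2,\qquad z_+^2-z_-^2\le11.4\,b,\qquad
z_-\ge\sqrt2-2b\quad\text{if }b\le\tfrac12 .
\end{equation}

At $z_\tau$ we have $z\Phi'-2\Phi=2\tau\sqrt\Phi$. The left side equals
$Z^2(Z-3)+c^2(Z+1)+2\psi-z\psi'$, which is at least $Z^2(Z-3)$. Since
$\Phi\le Z^3$, it follows that $\sqrt Z(Z-3)\le2|\tau|\le2$. This proves the
first two bounds.

For the third, fix an admissible $\tau>0$ and put
$V=(z\Phi'-2\Phi+2\tau^2)/z$. Then $V(z_{\pm\tau})=\pm2\tau\lambda(\pm\tau)$.
The function $z^2V'$ equals $2(p_0-\tau^2)\ge0$ at $z=0$ and has derivative
$z^2\Phi'''$, so $V'\ge2\sigma_*z$. By the concavity of $\lambda$,
\[
\sigma_*(z_\tau^2-z_{-\tau}^2)\le2\tau[\lambda(\tau)+\lambda(-\tau)]
\le4b\lambda(0)\le2\sqrt{27}\,b\le11.4\,\sigma_*b .
\]

For the last, write $z=z_\tau$ and $\lambda=\lambda(\tau)$, and let $g$ be the
function used for Eq.~(\ref{margin}). Its third divided differences are at most
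$1$. From $g[0,0,z,z]=[g'(0)+2g(0)/z]/z^2$ we get $z^2\ge p_1-2b\lambda$. From
$0\le g[0,z,z]\le g[0,0,0]+2z$ we get $\lambda^2\le p_2+2z$, and hence
$\lambda\le\sqrt{3+2z}+(p_2-3)/(2\sqrt3)$. With Eq.~(\ref{B0}) and $p_0\ge b^2$,
these give
\[
z^2\ge2+b^2-2b\sqrt{3+2z},\qquad\text{that is,}\qquad
(1+z)^2\ge(\sqrt{3+2z}-b)^2 .
\]
Thus $1+z+b\ge\sqrt{3+2z}$, and squaring gives
$(z+b)^2\ge2-2b\ge(\sqrt2-b)^2$. This completes the proof of
Eq.~(\ref{visible}).

The visible orbits also avoid the region of large $s$. Let $\Phi_0=Z^3-\psi$.
Equation (\ref{der}) gives
\begin{equation}\label{convex}
2\Phi\Phi''-\Phi'^2=\frac{3Z^4(1+s)^4(1-4s)}{1+4s}-2c^2(Z\Phi_0''-\Phi_0')-c^4,
\end{equation}
and $Z\Phi_0''\ge6Z^2>\Phi_0'$. By Eq.~(\ref{margin}), $(\sqrt\Phi)''>0$ at
$z_\tau$, so the left side is positive there. Hence $s<1/4$ at every $z_\tau$.

\section{Observables and the Matching Kerr Black Hole}\label{Sec4}

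\paragraph{Shadow area:}
The area alone can be matched exactly, without changing the mass. Consider
unit-mass Kerr black holes with the same $b$ and with $c^2\le c'^2\le1-p_0$.
They have horizons, because $b^2\le p_0$. By Eqs.~(\ref{sandwich}) and
(\ref{discs}), the shadow at one end of this continuous family contains $S$, and
the shadow at the other end is contained in $S$. Some member therefore has the
same area as $S$.

We now match the whole contour. If $b=0$, then $S$ is a disc, and a
Schwarzschild black hole of mass $2\lambda(0)/\sqrt{27}$ matches it exactly. So
assume $b>0$. The plan is to interpolate $\Phi$ by a Kerr function at four
points. Three of them keep the error small on $[z_-,z_+]$. The fourth is $z=0$,
and it guarantees that the Kerr solution has a horizon.

\paragraph{A modification of $\Phi$:}
If $u\le5/16$, we leave $\Phi$ unchanged and set $A_*=1$. If $u>5/16$, we set
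$A_*=0.98$ and let $z_*<0.337$ be the point where $s=5/16$. On $[0,z_*]$ we
replace $\Phi$ by its cubic Taylor polynomial at $z_*$. This adds
\[
3\int_z^{z_*}(\zeta-z)^2\,[\sigma(s(\zeta))-\sigma_*]\,d\zeta,\qquad
0\le\sigma-\sigma_*\le0.0257 .
\]
The addition is nonnegative and vanishes at every $z_\tau$, since $s<1/4$ there.
Equations (\ref{support}) and (\ref{margin}) thus remain true, as does
Eq.~(\ref{third}). The coefficient $p_0$ rises by at most $0.001$ and stays
below $1/2$. The coefficient $p_1$ falls by at most $0.009$, and $p_2$ rises by
at most $0.026$.

Until Eqs.~(\ref{main1}) and (\ref{main2}) are proved, $\Phi$ and $p_i$ refer to
the modified function. In both cases, Eqs.~(\ref{der4})--(\ref{B0}) give
\begin{gather}
0\le\frac{\Phi''''}{24}\le\min\Big\{\frac1{32Z},\,15u^2\Big\},\qquad
b^2\le p_0\le1-u,\qquad p_1\ge2+p_0,\qquad p_2\le3.401,\label{mod1}\\
p_1-\tfrac23A_*p_2-p_0/A_*\ge0,\qquad
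N:=p_2-3A_*\sigma_u\le\min\{2u,\ \tfrac34u+0.346\}.\label{mod2}
\end{gather}
For $u>5/16$, the first expression in Eq.~(\ref{mod2}) is at least
$-0.028+0.04-0.011>0$. Here the first term bounds the effect of the modification
on Eq.~(\ref{B0}), and the other two come from $A_*$.

\paragraph{Interpolation nodes:}
We use a classical weighted Chebyshev polynomial \cite{Achieser}. Given
$m\ge\ell>0$ and $0<\varrho<1$, put $x=(z-m)/\ell$ and
\[
\omega(z)=\tfrac14\ell^3\big[4x^3+4\varrho x^2+(\varrho^2-3)x-2\varrho\big],
\qquad W(z)=\tfrac14\ell^3(1+\varrho^2+2\varrho x).
\]
These satisfy
\[
W-\omega=\tfrac14\ell^3(1-x)(2x+1+\varrho)^2,\qquad
W+\omega=\tfrac14\ell^3(1+x)(2x-1+\varrho)^2 .
\]
Thus $\omega$ oscillates between $\pm W$ on $[m-\ell,m+\ell]$ and has three
positive zeros $n_1,n_2,n_3$ there. Let $v$ be the distance from $z$ to this
interval. Wherever $W\ge0$,
\begin{equation}\label{omega}
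|\omega|\le W+v(v+h)^2,\qquad h=\ell(3+\varrho)/2 .
\end{equation}
Writing $\omega=z^3-E_1z^2+E_2z-E_3$, we have $E_3>0$ and
\[
E_1=3m-\ell\varrho,\qquad E_2=3m^2-2m\ell\varrho+\tfrac14\ell^2(\varrho^2-3).
\]

We compare $W$ with $\Lambda(z):=\sup_\tau[\lambda(\tau)z-\tau]$, the supremum
being over admissible $\tau$. By Eq.~(\ref{lam}), $\Lambda\ge(1+\sqrt2)z$, and
$\Lambda\ge2z+1/2$ if $b>1/2$.

\emph{Case I: $b\le1/2$.} Take $m=z_-+2.02b$, $\ell=2.2b$ and
$\varrho=\ell/(m+\sqrt{m^2-\ell^2})$. By Eq.~(\ref{visible}), $m\ge\sqrt2$ and
$m+\ell\le4.11$. Also $z_+\le m+2.02b$, because
$(m+2.02b)^2-z_-^2=8.08mb>11.4b$. Since $\ell\le1.1$, we obtain
\[
\varrho\le0.478,\qquad E_1\ge3.71,\qquad E_2\ge3.60,\qquad
W=\frac{\ell^3z}{2(m+\sqrt{m^2-\ell^2})}\le0.958\,b^3\Lambda .
\]

\emph{Case II: $b>1/2$.} Take $m=\ell=1.6$ and $\varrho=0.6$. Then
\[
E_1=3.84,\qquad E_2=2.9184,\qquad W=0.16384+0.768z\le0.384\,\Lambda .
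\]

Let $\Gamma=0.958b^3$ in case I and $\Gamma=0.384$ in case II. In both cases,
\begin{equation}\label{nodes}
0\le W\le\Gamma\Lambda\quad(z\ge0),\qquad 3A_*E_1+E_2+2\ge16,\qquad
\Pi:=\prod_i(1+n_i)>(3/2)^5 .
\end{equation}

\paragraph{A family of interpolants:}
Let $P=p_0+P_1z+P_2z^2+P_3z^3$ agree with $\Phi$ at $0,n_1,n_2,n_3$. Then
\begin{equation}\label{P}
p_1\le P_1\le3,\qquad 3\le P_2\le p_2,\qquad \sigma_u\le P_3\le1,\qquad
-P(-1)\le\min\{\alpha,\ \Pi/48\}.
\end{equation}
The bounds on $P_3$ follow from Eq.~(\ref{third}). The first three derivatives
of $Z^3-\Phi$ have the signs $+,-,+$. By Newton's interpolation formula, so do
the coefficients $3-P_1$, $3-P_2$, $1-P_3$ of its interpolant. Next,
$\Phi-P=z\,\omega\,\Phi[0,n_1,n_2,n_3,z]$ and $\omega(0)<0$, so $p_1\le P_1$.
The function $(\Phi-P)''$ is convex and has two positive zeros, so $p_2\ge P_2$.

For the last bound, put $q=1/Z$. Then $q^3P$ is a cubic in $q$ with leading
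coefficient $P(-1)$, and it interpolates $q^3\Phi$ at $q=1$ and $q=1/(1+n_i)$.
Differentiating $q^3\Phi=1-s-2s^2-c^2q^2$ gives
\[
-\frac16\frac{d^3(q^3\Phi)}{dq^3}=\frac{\alpha(1-8s)}{(1+4s)^3},
\]
with $s$ frozen at $5/16$ on the modified interval. This is at most $\alpha$,
and it is negative for $s>1/8$. For $s\le1/8$, the inequality
$(1+4s)^3\ge(1+9s)(1+s)^3$ bounds it by $Z^3s(1-8s)/(1+9s)$. This in turn is at
most $q^{-4}/48$, since $384s^2-39s+1>0$. Averaging with Eq.~(\ref{HG})
completes the proof of Eq.~(\ref{P}).

For real $\beta$, put $\gamma=P_3\beta$ and
\begin{equation}\label{Phib}
\Phi_\beta(z)=P(z)+\frac{\gamma\,z\,\omega(z)}{1-\beta z}.
\end{equation}
The $z^4$ terms cancel in $(1-\beta z)\Phi_\beta$. The substitution
$1/w=1/z-\beta$ therefore gives $\Phi_\beta(z)/z^2=Q(w)/w^2$ with a cubic
$Q=p_0+Q_1w+Q_2w^2+Q_3w^3$. Its coefficients are
\begin{equation}\label{Q}
\begin{gathered}
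Q_1=P_1+2\beta p_0-\gamma E_3,\qquad Q_3=P_3\prod_i(1-\beta n_i),\\
Q_2=P_2+\beta P_1+\beta^2p_0+\gamma(E_2-2\beta E_3).
\end{gathered}
\end{equation}
Define
\[
A=\frac{Q_2}{3Q_3},\qquad F(\beta)=Q_1-\tfrac23AQ_2-\frac{p_0}{A}.
\]
Suppose that
\begin{equation}\label{goal}
F(\beta)=0,\qquad A>0,\qquad Q_3A^3\ge p_0 .
\end{equation}
We then define a Kerr solution and its inclination, through
$b'=a'\sin\theta_o'$ and $c'=a'\cos\theta_o'$, by
\begin{equation}\label{twin}
M'^2=Q_2/3,\qquad b'=b/A,\qquad c'^2=M'^2-p_0/A^2\ge0 .
\end{equation}
It is a black hole, since $M'^2-a'^2=(p_0-b^2)/A^2\ge0$. Moreover,
$Q(Az')=A^2[M'^2(1+z')^3-c'^2(1+z')]$. Apply Eq.~(\ref{support}) with $\alpha=0$
and mass $M'$. The support function of this Kerr shadow is
\begin{equation}\label{fK}
f_K(\varphi)=2\min_{w>0}\frac{\sqrt{Q(w)}+\tau}{w},\qquad \tau=b\cos\varphi .
\end{equation}
By the first bound in Eq.~(\ref{visible}), the minimum occurs at $w\le3A$.

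\paragraph{Existence of the Kerr black hole:}
We solve Eq.~(\ref{goal}) according to the sign of $F(0)$.

\emph{Suppose $F(0)\ge0$.} Let $0\le\gamma\le0.022$, so that
$0\le\beta\le0.0242$. Then $Q_2\ge3$ and $0<Q_3\le1$. Hence $A\ge1$,
$Q_3A\ge1\ge p_0$, and
\[
Q_1-p_0-Q_2+Q_3-F=(A-1)\big[Q_3(2A-1)-p_0/A\big]\ge0 .
\]
Insert Eq.~(\ref{Q}), and use $P_1-2p_0\ge1$, $\beta\ge\gamma$ and
$\Pi=1+E_1+E_2+E_3$. This gives
\begin{equation}\label{Fplus}
F\le-P(-1)-\gamma\Pi+\beta\gamma(E_2+2E_3)\le-P(-1)-\gamma\Pi(1-2\beta).
\end{equation}
By Eq.~(\ref{P}), the right side is negative at $\gamma=0.022$. So $F$ has a
root in this range, and Eq.~(\ref{goal}) holds there. At the root,
$\gamma\Pi(1-2\beta)\le\alpha$ and $2A\le Q_1\le3.05$. Consequently
\begin{equation}\label{plus}
0\le\frac{\gamma}{1-\beta z}\le\min\{1/40,\ 0.16\alpha\}
\quad(0\le z\le4.6),\qquad A\le1.525 .
\end{equation}

\emph{Suppose $F(0)<0$.} For $-1\le\beta\le0$, Eqs.~(\ref{mod1}), (\ref{P}) and
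(\ref{Q}) give
\[
Q_1\ge p_1-2|\beta|,\qquad
Q_2\le p_2-|\gamma|E_2-2|\beta|\le p_2-4|\beta|,\qquad
Q_3\ge\sigma_u+|\gamma|E_1 .
\]
With Eq.~(\ref{nodes}), the condition $A\ge A_*$ therefore forces
\begin{equation}\label{minus}
|\gamma|\le N/16,\qquad |\beta|<0.05,\qquad A\le p_2/(3\sigma_*)\le1.244 .
\end{equation}
Since $A\ge1$ at $\beta=0$, there is a largest $\beta_1\in(-0.05,0]$ with
$A=A_*$. At that point,
\[
F(\beta_1)\ge p_1-\tfrac23A_*p_2-p_0/A_*+(\tfrac83A_*-2)|\beta_1|\ge0
\]
by Eq.~(\ref{mod2}). So $F$ has a root in $[\beta_1,0)$, where $A\ge A_*$ and
Eq.~(\ref{minus}) holds.

At this root $2Q_3A^3=AQ_1-p_0$, so it remains to check that $AQ_1\ge3p_0$. We
have $Q_1\ge2+p_0-2|\beta|$. If $u\le5/16$, then $A\ge1$ and
$|\beta|\le u/(8\sigma_*)\le1-p_0$, which suffices. If $u>5/16$, then
$AQ_1\ge0.98\times1.9>3p_0$. Thus Eq.~(\ref{goal}) holds.

For either sign, Eqs.~(\ref{plus}) and (\ref{minus}) show that $0<w\le3A$
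implies $0<z=w/(1+\beta w)\le4.6$. Also $\tau/w=\tau/z-\beta\tau$, and the last
term is a translation. After translating the Kerr shadow by $2\beta b$,
Eq.~(\ref{fK}) becomes
\begin{equation}\label{fK2}
f_K(\varphi)=2\min_{0<z\le4.6}\frac{\sqrt{\Phi_\beta(z)}+\tau}{z}.
\end{equation}

\paragraph{The interpolation error:}
By construction,
\[
\Phi_\beta-\Phi=z\,\omega(z)\,\epsilon(z),\qquad
\epsilon(z)=\frac{\gamma}{1-\beta z}-\Phi[0,n_1,n_2,n_3,z].
\]
Equations (\ref{HG}), (\ref{mod1}) and (\ref{nodes}), with H\"older's
inequality, give
\[
0\le\Phi[0,n_1,n_2,n_3,z]\le\tfrac1{32}\langle Z^{-1}\rangle
\le\tfrac1{32}\langle Z^{-5}\rangle^{1/5}\le\tfrac1{32}\Pi^{-1/5}\le\tfrac1{48}.
\]
This divided difference is also at most $15u^2$, and hence at most $0.56u$, by
taking the geometric mean of the two bounds. Let $\bar\epsilon$ be the maximum
of $|\epsilon|$ on $[0,4.6]$. Using Eqs.~(\ref{mod2}), (\ref{plus}) and
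(\ref{minus}), and $u\le\alpha$, we find
\begin{equation}\label{eps}
\bar\epsilon\le\max\Big\{\frac1{40},\ \frac1{48}+\frac N{16}\Big\}\le0.066,
\qquad \bar\epsilon\le0.69\,\alpha .
\end{equation}
In case II we have $a_E>1/2$, so $u<0.412$ and $\bar\epsilon\le0.062$.

The Kerr minimum in Eq.~(\ref{fK2}) might lie outside $[m-\ell,m+\ell]$, so we
must control the last term of Eq.~(\ref{omega}). Let $D(z)$ be the distance from
$z$ to $[z_-,z_+]$. We claim that
\begin{equation}\label{outside}
\bar\epsilon\,v(v+h)^2\le\sigma_*D^2\qquad(0\le z\le4.6).
\end{equation}
Only $v>0$ needs checking. Write $v(v+h)^2=h^2v+(v+2h)v^2$.

In case I we have $D\ge v+0.18b$, $v\le3.2$ and $h\le3.83b$, so $h^2\le7.34b$.
The right side of Eq.~(\ref{outside}) exceeds the left by at least
$0.44v^2-0.16bv+0.029b^2$.

In case II we have $D\ge v+0.2$, $v\le1.4$ and $h=2.88$. The excess is at least
$0.46v^2-0.15v+0.036$.

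Both quadratics have negative discriminant, which proves the claim. With
$\delta=\bar\epsilon\,\Gamma<0.024$, Eqs.~(\ref{omega}), (\ref{nodes}) and
(\ref{outside}) now give
\begin{equation}\label{resid}
|\Phi_\beta-\Phi|\le\delta\,z\Lambda+\sigma_*zD^2\qquad(0\le z\le4.6).
\end{equation}

\paragraph{Distance between the shadows:}
Equation (\ref{margin}) implies $\Phi\ge\Lambda^2+\sigma_*zD^2$. Hence
$\Phi_\beta\ge\Lambda^2-\delta z\Lambda$. Since $\delta z/\Lambda<0.01$,
\[
\sqrt{\Phi_\beta}\ge\Lambda-0.502\,\delta z
\ge[\lambda(\tau)-0.502\,\delta]\,z-\tau
\]
for every admissible $\tau$. By Eq.~(\ref{fK2}), $f_K\ge f-1.004\,\delta$.

In the other direction, at $z=z_\tau$ we have $D=0$ and $\Lambda=\sqrt\Phi$.
There Eq.~(\ref{resid}) gives $\sqrt{\Phi_\beta}\le\sqrt\Phi+\delta z/2$, so
$f_K\le f+\delta$. We conclude that
\begin{equation}
d_K\le\max_\varphi|f_K-f|\le1.004\,\bar\epsilon\,\Gamma .
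\end{equation}

In case II this is at most $1.004\times0.062\times0.384<1/40$. In case I it is
at most $0.962\,\bar\epsilon\,b^3<0.008$. This proves Eq.~(\ref{main1}).

For Eq.~(\ref{main2}), note that $a_E^2\le(19-30u)/18$. Maximizing over $u$
gives
\[
(1+6u)\,a_E^3\le1.92\times0.8^{3/2}<1.374 .
\]
Since $N\le2u$, Eq.~(\ref{eps}) yields $\bar\epsilon a^3\le1.374/48$, and
$0.962\times1.374/48<1/36$. The other bound in Eq.~(\ref{eps}) gives
$d_K\le\frac23\alpha b^3$. Restoring $M$ proves Eq.~(\ref{main2}).

Finally, Eq.~(\ref{lam}) places the half-height $f(\pi/2)$ of each shadow
between $4.828$ and $5.197$ times its mass. The two half-heights differ by less
than $1/40$, so $0.92<M'<1.09$.

\paragraph{Optimality of the exponent:}
We return to the unmodified $\Phi$ and put $y=\sqrt\Phi$. Near $\tau=0$, the
function $\lambda$ is given parametrically by $\tau=zy'-y$ and $\lambda=y'$. It
depends smoothly on $(\tau,c,\alpha)$, because $z_0$ is nondegenerate.
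Differentiating, we find
\[
\lambda''=-\frac1{z^3y''},\qquad
\lambda'''=\frac{3y''+zy'''}{z^5y''^3}.
\]
At $\tau=0$ we have $z=y/y'$, and therefore
\begin{equation}
J:=\frac{\lambda\,\lambda'''^2}{(-\lambda'')^3}\bigg|_{\tau=0}
=\frac{16\,\Phi^4\Phi'''^2}{(2\Phi\Phi''-\Phi'^2)^3}\bigg|_{z=z_0}.
\end{equation}
This number is unchanged when $\lambda$ or $\tau$ is rescaled.

For unit-mass Kerr, the condition $z\Phi'=2\Phi$ reads $c^2=Z^2(3-Z)/(Z+1)$,
with $1+\sqrt2\le Z\le3$. Substitution gives
\[
J=\frac{18(Z-1)^4(Z+1)^2}{(Z^2-3)^3}\le18+\frac{27}{\sqrt2}<37.1,
\]
since the derivative has the sign of $Z^2-6Z-3<0$.

For the RQCBH at $c=0$, the same condition reads $r=3(1-s)$. With
Eq.~(\ref{convex}) we obtain
\begin{equation}\label{static}
\alpha=27s(1-s)^3,\qquad 4\lambda(0)^2=\frac{27(1-s)^3}{1-2s},\qquad
J=\frac{64(1+8s)^2(1-2s)^4}{3(1-16s^2)^3}.
\end{equation}
At $s=0.08$ we have $\alpha<1.682<27/16$ and $J>39$. By continuity, $J>39$ at
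$c=a$ for an open set of RQCBHs with $a>0$.

Fix one of them, and suppose that $d_K=o(b^3)$ along a sequence $\theta_o\to0$.
Choose Kerr black holes that realize an error $o(b^3)$. Their half-heights keep
$M'$ bounded above and away from zero, so $(M',b',c')$ converges along a
subsequence. Let $\lambda_K$ belong to the limit. The limiting shadow is a disc
and $\lambda_K''(0)<0$, so $b'\to0$.

Now compare the support functions at $\cos\varphi=0$, and take their second and
third divided differences at fixed values of $\cos\varphi$. Translations drop
out of all three. At $\tau=0$ we obtain
\[
\lambda_K=\lambda,\qquad (b'/b)^2\lambda_K''\to\lambda'',\qquad
(b'/b)^3\lambda_K'''\to\lambda''' .
\]
The two values of $J$ must then agree, which is impossible. Hence
$\liminf_{\theta_o\to0}d_K/\sin^3\theta_o>0$.

\paragraph{Fixed mass or fixed inclination:}
The black hole (\ref{twin}) may differ from the RQCBH in mass, spin and
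inclination. For fixed $a>0$ and $\alpha>0$, the error remains
$O(\sin^3\theta_o)$ as $\theta_o\to0$ even if the mass or the inclination must
be kept. By Eq.~(\ref{support}), it is enough to match $\lambda(0)$ and
$b^2\lambda''(0)$ to this order.

To keep the mass, choose $c'$ to match $\lambda(0)$. We have
$\lambda(0)>1+\sqrt2$, because the lower bound in Eq.~(\ref{sandwich}) is strict
for $\alpha,z>0$. So $c'$ stays away from $1$. The value $b'=O(b)$ that matches
$b^2\lambda''(0)$ then gives $a'<1$ for small $\theta_o$.

To keep the inclination, consider $\theta_o=0$. Equations (\ref{margin}) and
(\ref{visible}) give $yy''\ge\sigma_uz_0$ at $z_0$, and $z_0\ge\sqrt2$. Since
$a^2\le\sigma_u$,
\[
\frac{a^2|\lambda''(0)|}{\lambda(0)}=\frac{a^2}{z_0^2\,yy''}\le2^{-3/2}.
\]
For Kerr this dimensionless quantity varies continuously from $0$ at $a'=0$ to
$2^{-3/2}$ at $a'=M'$. We choose $a'/M'$ to match it. At each $\theta_o$ we then
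choose $M'$ to match $\lambda(0)$.

\section{Limits on EHT Tests with M87* and Sgr A*}\label{Sec5}

We use the masses and distances adopted in Ref.~\cite{AIG}. They are
$6.5\times10^9M_\odot$ and $16.8$ Mpc for M87*, and $4.0\times10^6M_\odot$ and
$8$ kpc for Sgr A*. A length $M$ then subtends $3.82\,\mu$as and $4.94\,\mu$as,
respectively. Table~\ref{tab} evaluates Eqs.~(\ref{main1}) and (\ref{main2}).
The projected diameters $f(\varphi)+f(\varphi+\pi)$, which interferometers
measure for a thin ring \cite{GL}, are matched within twice these amounts at
every angle.

\begin{table}[h]
\caption{Upper bounds on $d_K$, valid for every spin and every $\alpha$ that
admit a horizon. Percentages refer to the half-height of the shadow, which is at
least $4.828M$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Inclination & $d_K/M$ & Relative error & M87* ($\mu$as) & Sgr A* ($\mu$as)\\
\hline
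$\theta_o\le17^\circ$ & $7.0\times10^{-4}$ & $0.015\%$ & $0.0027$ & $0.0035$\\
$\theta_o\le30^\circ$ & $3.5\times10^{-3}$ & $0.072\%$ & $0.014$ & $0.018$\\
any & $2.5\times10^{-2}$ & $0.52\%$ & $0.096$ & $0.124$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{M87*}

The jet of M87* suggests $\theta_o\simeq17^\circ$ \cite{Walker}. If M87* is an
RQCBH seen at this angle, some Kerr shadow agrees with its shadow within
$0.003\,\mu$as. This is a thousand times smaller than the $3\,\mu$as error on
the EHT ring diameter \cite{EHT1}. In relative terms it is also below the
$0.04\%$ precision forecast for a photon ring shape test from space \cite{GLM}.
The change of mass lies within the quoted error of about $11\%$.

Shadow size does not limit $\alpha$ either when the spin is free. For $a=0$ and
$\alpha\le27/16$, Eq.~(\ref{static}) gives $s<0.0804$ and a shadow radius above
$5.002M$. The diameter then exceeds $38.1\,\mu$as, and so passes the lower cut
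of $37.8\,\mu$as imposed in Ref.~\cite{AIG}. The value $0.8985M^2$ quoted there
is thus not a spin-independent upper limit.

\subsection{Sgr A*}

The inclination of Sgr A* is uncertain, although the EHT models favour
$\theta_o\lesssim30^\circ$ \cite{EHT3}. In that range the mismatch is below
$0.02\,\mu$as, and at any inclination it is below $0.13\,\mu$as. The measured
shadow diameter is $48.7\pm7\,\mu$as \cite{EHT2}. Every static hole with
$\alpha\le27M^2/16$ has a diameter above $49.3\,\mu$as, and so passes the lower
cut of $48.7\,\mu$as used in Ref.~\cite{AIG}.

Stellar orbits can fix the mass of Sgr A* more tightly than $9\%$, which may
exclude the particular black hole (\ref{twin}). Even with an exactly known mass,
Sec.~\ref{Sec4} gives a Kerr black hole with the same area, and hence the same
angular diameter and Schwarzschild deviation. It also gives one whose contour
differs by $O(\sin^3\theta_o)$.

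\subsection{Comparison with other degeneracy results}

Exact shadows are known to determine the parameters within the Kerr and
Kerr--Newman families, under suitable hypotheses \cite{Mars,HM,Hioki}. Those
results concern error-free data, whereas Eqs.~(\ref{main1}) and (\ref{main2})
give a precision that must be exceeded before the Kerr family can be rejected.

The closest earlier work on approximate degeneracy is that of Ben Achour,
Gourgoulhon and Roussille \cite{BenAchour}. For four Kerr-like examples, they
found that the same fitting curve can describe both a deformed black hole and a
Kerr black hole of different mass and spin. For the RQCBH, our result replaces
such fits by a proved error bound over the full parameter space.

Kobialko and Gal'tsov \cite{KG} expanded separable shadows through fifth order
in the spin. They found second and third harmonics of order $b^2$ and $b^3$. The
invariant $J$ compares these two harmonics at arbitrary spin and deformation.
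Yan, Li and Yue \cite{Yan} derived the first-order response of the critical
curve to a deformation. Such expansions do not bound the error near extremality
or for $\alpha\sim M^2$, which is the regime of the ranges quoted in
Ref.~\cite{AIG}.

\section{Conclusions}\label{Sec6}

The RQCBH shadow is determined by one radial function, whose third derivative
stays within $9\%$ of its constant Kerr value. Interpolating this function
produces a Kerr black hole with almost the same shadow. The contours agree
within $0.52\%$ in all cases and within $0.015\%$ at the inclination of M87*.
The error falls as $\sin^3\theta_o$, and in general no faster. The agreement in
size found numerically in Ref.~\cite{AIG} is thus part of a much closer
degeneracy of the whole contour.

The constants $1/40$ and $1/36$ are upper bounds, and we do not claim that they
are optimal. When the mass or the inclination is held fixed, we have established
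the order of the error but no explicit constant. Our bounds concern the shadow
edge. They do not cover the brightness of the accretion flow, or the time delays
and demagnification of the photon subrings. Unless the edge is located more
precisely than the values in Table~\ref{tab}, a detection of $\alpha$ must rely
on such observables or on independent knowledge of the mass, spin or
inclination.

\section*{Data Availability}
All results are analytic. No simulations or new data were used.

\end{document}
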